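\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Disk}{\mathbb{D}}
\newcommand{\gauss}{\mathfrak{g}}
\newcommand{\abar}{\bar{a}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Cont}{\mathcal{C}}
\newcommand{\col}[2]{\begin{pmatrix}#1\\#2\end{pmatrix}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\slope}{slope}
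\DeclareMathOperator{\jump}{jump}

\title{The jumps and the differentiability of Zagier's function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the local structure of Zagier's function $h(x)=\log(J(x)/J(1/x))$, where $J$ is the Kashaev invariant of the figure-eight knot.
We treat $h$ as a cocycle over sector renormalization.
We prove Zagier's conjecture that $h$ jumps at every positive rational and is smooth from either side of it.
All these jumps are downward, which answers a question of Aistleitner and Borda, and they satisfy an exact sum rule.
Contrary to what numerical evidence had suggested, $h$ has a Taylor expansion to all orders at almost every irrational, and we characterize these points arithmetically.
At the golden mean, we compute the value and the H\"older exponent of $h$ in closed form and find that $h$ is not differentiable.
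\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Kashaev invariant of the figure-eight knot $4_1$ is a sum along an orbit of a rational rotation:
\[
    J(x)=\sum_{n\geq 0}P_n(x),\qquad P_n(x)=\prod_{k=1}^n w(kx),\qquad w(z)=4\sin^2\pi z .
\]
It is an even $1$-periodic function on $\Q$, unbounded on every interval.
In the paper that introduced quantum modular forms, Zagier \cite{Zag10} found that
\[
    h(x):=\log\frac{J(x)}{J(1/x)},\qquad x\in\Q\setminus\{0\},
\]
is far more regular.
His computations suggested that $h$ has a jump at each rational, that it is $C^\infty$ from the left and from the right there, and that at irrationals it is continuous but in general not differentiable.

Throughout, we write
\[
    V:=\frac{\operatorname{Vol}(4_1)}{2\pi}=\int_0^{5/6}\log w(z)\,dz,\qquad
    \psi(x):=h(x)-\frac{V}{|x|}+\frac32\log|x| .
\]
Earlier work, reviewed in \S\ref{ss:history}, concerns continuity at irrationals and the approach to a rational along special sequences.
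Here we turn to the rest of Zagier's picture and describe:
\begin{enumerate}
    \item[(I)] the one-sided behavior and the jumps of $h$ at rational points;
    \item[(II)] the differentiability of $h$ at irrational points;
    \item[(III)] the exact behavior of $h$ at the golden mean.
\end{enumerate}

\subsection{Rational points}

For a reduced fraction $r=p/q$ with $q\geq1$, let
\begin{equation}
\label{eqn:D}
    D(r):=\frac1q\Bigg(\sum_{n=0}^{q-1}\varpi_n\Bigg)\Bigg(\sum_{n=0}^{q-1}\frac1{\varpi_n}\Bigg)
    \quad\text{ where }\quad
    \varpi_n:=\prod_{k=0}^{n-1}w\Big(\frac1{6q}+kr\Big).
\end{equation}
For example, $D(0)=1$, $D(\frac12)=3$, and $D(\frac13)=6$.

\begin{thmx}
\label{thm:A}
Let $r>0$ be rational.
\begin{enumerate}
    \item On each side of $r$, $h(x)$ has a complete asymptotic expansion in powers of $x-r$, valid as $x\to r$ through all rationals on that side.
    The same holds for $\psi$ at $0$, and $\psi(0+)=-\frac14\log3$.
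    \item The number $\jump(r):=h(r-)-h(r+)$ is positive. More precisely,
    \[
        e^{h(r-)}-e^{h(r+)}=\frac{\sqrt3\,Z(r)}{r^2\,D(1/r)},
    \]
    where $Z:(0,\infty)\to(0,\infty)$ is the real-analytic function defined in \S\ref{ss:cocycle}.
    \item For every $n\geq2$, the jumps at the rationals $[0;a_1,\ldots,a_k]$ with $a_1+\ldots+a_k=n$ add up to exactly $V$.
    The function $h$ has unbounded variation on every interval.
\end{enumerate}
\end{thmx}

In (3), $[0;a_1,\ldots,a_k]$ is a regular continued fraction, and each rational is counted once.

\subsection{Irrational points}
\label{ss:intro-irrational}

We say that $h$ has \emph{order $\beta$} at an irrational $\alpha$ if there is a polynomial $P$ such that
\[
    h(x)=P(x-\alpha)+O(|x-\alpha|^\beta)\qquad\text{ as }x\to\alpha,\ x\in\Q.
\]
We say that $h$ is \emph{smooth} at $\alpha$ if it has every order there.
Any order $\beta>1$ implies differentiability at $\alpha$, and differentiability implies order $1$.

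Let $\Theta=(-\frac12,\frac12)\setminus\Q$.
Sector renormalization acts on rotation numbers by the map $\gauss:\Theta\to\Theta$ with $\gauss(\theta)\equiv-1/\theta\pmod 1$.
Given an irrational $\alpha$, let $\alpha_0\in\Theta$ be its representative modulo $1$, and set
\[
    \alpha_n=\gauss^n(\alpha_0),\qquad \varepsilon_{n+1}=\operatorname{sgn}\alpha_n,\qquad \abar_{n+1}=\lfloor1/|\alpha_n|\rfloor .
\]
Let $r_n=p_n/q_n$ be the corresponding (nearest integer) convergents of $\alpha_0$; see \S\ref{ss:compactification}.

\begin{thmx}
\label{thm:B}
Let $\alpha>0$ be irrational.
\begin{enumerate}
    \item The function $h$ is smooth at $\alpha$ if and only if
    \begin{equation}
    \label{eqn:criterion}
        \frac{\abar_1+\ldots+\abar_n}{\log q_{n+1}}\longrightarrow\infty .
    \end{equation}
    \item Suppose $\log q_{n+1}\sim\log q_n$, and let $\gamma=\liminf\log J(r_n)/\log q_n$.
    Then $h$ has every order $\beta<\min\{\gamma-\frac32,\frac\gamma2\}$ at $\alpha$, and no order $\beta>\gamma-\frac32$.
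    In particular, $h$ is differentiable at $\alpha$ if $\gamma>\frac52$, and it is not if $\gamma<\frac52$.
\end{enumerate}
Moreover, $h$ is smooth at Lebesgue almost every point, and it is non-differentiable on a dense $G_\delta$ set.
\end{thmx}

The expected non-differentiability is thus true in the sense of category and false in the sense of measure.
In (2), we do not decide the case $\gamma=\frac52$, and we do not determine the exact order when $3<\gamma<\infty$.

\subsection{The golden mean}

\begin{thmx}
\label{thm:C}
Let $\varphi=\frac{1+\sqrt5}2$. The limit of $h$ at $1/\varphi$ is $\log\lambda=1.1054\ldots$, where
\[
    \lambda=\frac{\varphi}{2}\left(1+\sqrt{3+2\sqrt5}\right).
\]
For the Fibonacci numbers $\mathsf F_n$, we have $\log J(\mathsf F_{n-1}/\mathsf F_n)\sim n\log\lambda$.
The supremum of the orders of $h$ at $1/\varphi$ is
\[
    \frac{\log\lambda}{\log\varphi}-\frac32=0.797\ldots
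\]
\end{thmx}

This comes from a trace formula that evaluates $h$ at every $[0;a,a,a,\ldots]$; see Theorem \ref{thm:trace}.

\subsection{Motivation and historical remarks}
\label{ss:history}

\subsubsection{On the parabolic compactification}

Since $h(\theta)=\log J(\theta)-\log J(-1/\theta)$, the function $h$ records the effect of one sector renormalization on $J$.
Lim \cite{Lim} compactifies $(\Theta,\gauss)$ by letting the return times $\abar_n$ become infinite while retaining the orientations $\varepsilon_n$, so that the two sides of a rational become different boundary points.
We use Lim's coding and the estimates for its convergents.
The function $\psi$ extends continuously to Lim's space $\overline\Theta$.
On either side of a rational the problem can be solved exactly, and there the Cauchy--Schwarz inequality shows that a certain projective cocycle contracts.
Compactness of $[-1,1]$ carries this contraction over to all irrationals (Proposition \ref{prop:contraction}), and Theorem \ref{thm:B} follows from it.

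\subsubsection{On Zagier's function}

Zagier's modularity conjecture predicts an expansion of $J(MX)/J(X)$ for $M\in\mathrm{SL}_2(\Z)$, as $X\to\infty$ through rationals with bounded denominators.
For $4_1$ it was proved by Bettin and Drappeau \cite{BD22} and by Garoufalidis and Zagier \cite{GZ24}.
It gives Theorem \ref{thm:A}(1) along sequences in which a single partial quotient grows.
Conversely, $\log(J(MX)/J(X))$ is a finite sum of values of $h$, so Theorem \ref{thm:A}(1) removes the restriction on denominators.

Aistleitner and Borda \cite{AB25} proved that $\psi(x)=O(1+|\log x|)$ on $(0,1)$, and that $h$ has a limit at every irrational with unbounded partial quotients.
They list as open the boundedness of $\psi$, the existence of one-sided limits at rationals, and the size and sign of the jumps.
We need the limit of $h$ at every irrational as a preliminary, so we include a proof, but we do not count it among the results of the paper.

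The linear growth of $\log J$ along the convergents of a quadratic irrational was established in \cite{AB22}.
For the golden mean, the rate appears in \cite{BD22} as the numerical value $1.1$; we know of no earlier closed form.
For the regularity of scalar quantum modular forms of non-zero weight, see \cite{BD}.

\subsubsection{On state integrals}

Garoufalidis and Zagier \cite{GZ24} discovered that $J$ is an entry of a matrix whose modular cocycle is analytic.
The recurrence (\ref{eqn:recurrence}), and the description of this cocycle by integrals of Andersen--Kashaev type \cite{AK14}, come from \cite{GZ24,GGMW}.
The evaluation of such integrals at rational points is due to Garoufalidis and Kashaev \cite{GK15}.
Propositions \ref{prop:formula} and \ref{prop:det} are versions of these results, proved here in our normalization.
Identity (\ref{eqn:reciprocity}) is a form of the reciprocity law for the $q$-Pochhammer symbol in \cite{BD22}, and our conformal measures are analogous to the automorphic measures of Douady and Yoccoz \cite{DY99}.

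\section{Conformal measures of rotations}

\subsection{The recurrence}

Write $e(z)=e^{2\pi iz}$, so that $w(z)=2-e(z)-e(-z)$.
For a reduced fraction $p/q$, we have
\begin{equation}
\label{eqn:product}
    \prod_{k=0}^{q-1}w(z+kp/q)=w(qz),\qquad\text{ and so }\qquad J(p/q)\geq P_{q-1}(p/q)=q^2 .
\end{equation}
For $x\in\R$, define an operator on sequences $n=(n_k)_{k\in\Z}$ by
\[
    (L_xn)_k:=n_{k+1}+n_{k-1}+(e(-kx)-2)\,n_k .
\]
We identify a finite measure $\nu$ on $\T=\R/\Z$ with the sequence $\nu_k=\int e(k\theta)\,d\nu$. Then
\[
    (L_x\nu)_k=\int\big(e(k(\theta-x))-w(\theta)e(k\theta)\big)\,d\nu(\theta).
\]

For $x\in\Q$, consider the measure $m(x):=\sum_{n\geq0}P_n(x)\,\delta_{(n+1)x}$.
A telescoping sum gives
\begin{equation}
\label{eqn:recurrence}
    (L_x\,m(x))_k=1\qquad\text{ for all }k\in\Z.
\end{equation}
We have $m_0(x)=J(x)$, and the case $k=0$ reads $\re m_1(x)=\frac12(J(x)+1)$. Set
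\[
    \rho(x):=\frac{\im m_1(x)}{J(x)}\in[-1,1],\qquad v(x):=J(x)\col{1}{\rho(x)}.
\]
The function $\rho$ is odd and $1$-periodic.

\begin{definition}
A non-zero positive measure $\nu$ on $\T$ is \emph{$x$-conformal} if $L_x\nu=0$, or equivalently if $\nu(B+x)=\int_Bw\,d\nu$ for all Borel sets $B$.
In this case $\re\nu_1=\nu_0/2$, and we write $\slope\nu:=\im\nu_1/\nu_0$.
\end{definition}

\subsection{The Wronskian}

If $L_xn=L_xn'=0$, then $\langle n,n'\rangle:=n_{k+1}n'_k-n_kn'_{k+1}$ is independent of $k$.
For conformal measures, taking $k=0$ gives
\begin{equation}
\label{eqn:slopes}
    \langle\nu,\nu'\rangle=i\,\nu_0\nu'_0\,(\slope\nu-\slope\nu').
\end{equation}

\begin{lemma}
\label{lem:wronskian}
Let $\nu,\nu'$ be $x$-conformal, and let $\phi(\theta)=w(\theta)\,\nu\{\theta\}\,\nu'\{-\theta\}$.
Then $\phi(\theta+x)=\phi(\theta)$ for all $\theta$, and
\[
    \langle\nu,\nu'\rangle=i\sum_{\theta\in\T\setminus\{0\}}\phi(\theta)\cot\pi\theta .
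\]
\end{lemma}

\begin{proof}
By conformality, $\phi(\theta)$ and $\phi(\theta+x)$ are both equal to $\nu\{\theta+x\}\,\nu'\{-\theta\}$.
For every $k$, we have
\[
    \langle\nu,\nu'\rangle=\iint(e(\theta)-e(\theta'))\,e(k(\theta+\theta'))\,d\nu(\theta)\,d\nu'(\theta').
\]
Average over $1\leq k\leq N$ and let $N\to\infty$, as in Wiener's lemma.
Only the set $\{\theta+\theta'=0\}$ contributes, and the limit is $\sum_\theta2i\sin(2\pi\theta)\,\nu\{\theta\}\,\nu'\{-\theta\}$.
Finally, $2\sin2\pi\theta=w(\theta)\cot\pi\theta$.
\end{proof}

\begin{corollary}
\label{cor:limit}
The function $\rho$ has a limit at every irrational $\alpha$.
\end{corollary}

\begin{proof}
By (\ref{eqn:product}) and (\ref{eqn:recurrence}), every weak limit of $m(x)/J(x)$ as $x\to\alpha$ is $\alpha$-conformal.
For two such limits, $\phi$ is summable and constant on infinite orbits, so it vanishes.
By (\ref{eqn:slopes}), the two slopes agree.
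\end{proof}

For $r=p/q$, the sequence $\varpi_n$ in (\ref{eqn:D}) is $q$-periodic, because $w(\frac16)=1$.
Hence the two measures
\[
    \sigma^-(r):=\sum_{n=0}^{q-1}\varpi_n\,\delta_{\frac1{6q}+nr},\qquad
    \sigma^+(r):=\sum_{n=0}^{q-1}\varpi_n^{-1}\,\delta_{r-\frac1{6q}-nr}
\]
are $r$-conformal.
Up to a factor, $\sigma^\pm(r)$ is the only $r$-conformal measure on the orbit $\{q\theta\equiv\mp\frac16\}$.

\begin{corollary}
\label{cor:gap}
For $r=p/q$, we have
\[
    \langle\sigma^-(r),\sigma^+(r)\rangle=i\sqrt3\,q,\qquad
    \slope\sigma^-(r)-\slope\sigma^+(r)=\frac{\sqrt3}{D(r)},\qquad D(r)\geq q.
\]
\end{corollary}

\begin{proof}
Here $\phi$ is the indicator function of $\{q\theta\equiv\frac16\}$, and the sum of $\cot\pi\theta$ over this set is $q\cot\frac\pi6$.
The second identity follows from (\ref{eqn:slopes}).
The last claim is the Cauchy--Schwarz inequality.
\end{proof}

\section{The renormalization cocycle}

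In this section, we relate $v(x)$ to $v(1/x)$ by an affine map whose linear part is analytic in $x$.

\subsection{The double sine function}

Let $\re x>0$ and $c=\frac{1+x}2$. For $0<\re z<1+\re x$, define $F=F_x=e^{\ell}$ by
\begin{equation}
\label{eqn:integral}
    \ell(z):=-\int_0^\infty\left(\frac{\sinh(2(z-c)t)}{\sinh t\,\sinh xt}-\frac{2(z-c)}{xt}\right)\frac{dt}t .
\end{equation}
This is the inverse square of the double sine function with periods $1$ and $x$.
We use the following standard facts; see \cite{KK03} or \cite[Appendix A]{AK14}.
The function $F$ is meromorphic in the plane.
Its poles are the points $-j-kx$ with integers $j,k\geq0$, and its zeros are the points $j+kx$ with $j,k\geq1$.
It satisfies
\begin{equation}
\label{eqn:functional}
    F(z+x)=w(z)F(z),\quad F(z+1)=w(z/x)F(z),\quad F(z)F(2c-z)=1,
\end{equation}
as well as $F(x)=x$, $F(1)=1/x$, and $F(c)=1$.

\begin{lemma}
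\label{lem:gaussian}
Uniformly for $|\arg x|\leq\frac\pi{12}$ and $\frac\pi2\leq\pm\arg(z-c)\leq\frac{4\pi}5$, we have
\[
    \ell(z)=\mp\frac{\pi i}{x}(z-c)^2+O\big(|x|+|x|^{-1}\big).
\]
\end{lemma}

\begin{proof}
By complex conjugation, it suffices to treat the upper sign.
Let $g(t)=e^{2(z-c)t}/(t\sinh t\sinh xt)$, and first take $z-c\in i\R_+$.
Symmetrizing (\ref{eqn:integral}) and computing the residue of $g$ at $0$, we get
\[
    \ell(z)=-\frac{\pi i}x(z-c)^2+\frac{\pi i(1+x^2)}{12x}-\frac12\int_{\R+i0}g(t)\,dt .
\]
Let $t_0=\min\{1,|x|^{-1}\}$.
Deform the path so that it comes in along $\arg t=\frac{2\pi}3$, follows the circle $|t|=t_0$ to $t_0$, and leaves along $\R_+$.
No pole is crossed, and the resulting formula extends analytically to all $z$ in the sector.
On the new path, $|e^{2(z-c)t}|\leq1$ and so $g(t)=O(|x|^{-1}|t|^{-3})$.
The integral is therefore $O(|x|^{-1}t_0^{-2})$.
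\end{proof}

\subsection{The cocycle}
\label{ss:cocycle}

Let $x>0$.
Let $\Cont$ be the upward oriented union of two rays with directions $e^{\pm3\pi i/4}$ and a common vertex in $(0,\min\{1,x\})$.
For $k,l\in\Z$, set
\[
    I_{k,l}:=\frac1i\int_{\Cont}F(z)\,e\Big(kz+\frac{lz}x\Big)\,dz,\qquad
    R_{k,l}:=\frac1i\int_{\Cont}F(z)\,\frac{e(kz+(l+1)z/x)}{1-e(z/x)}\,dz,
\]
and let $Z(x):=I_{0,0}$.
By Lemma \ref{lem:gaussian}, the integrands have Gaussian decay along $\Cont$ and its real translates.
The $R_{k,l}$ are continuous in $x$.
In $I_{k,l}$ we may move the vertex to $c$.
This shows that $I_{k,l}$ extends holomorphically to $|\arg x|<\frac\pi{12}$, and that
\begin{equation}
\label{eqn:crude}
    |I_{k,l}|\leq e^{C/|x|}\qquad\text{ there, for }|x|\leq1\text{ and }k,l\in\{0,1\}.
\end{equation}

\begin{proposition}
\label{prop:formula}
For $x>0$, $I_{k,l}$ is annihilated by $L_x$ in the index $k$ and by $L_{1/x}$ in the index $l$.
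If $x$ is rational, then for all $k$,
\begin{equation}
\label{eqn:formula}
    m_k(x)=\frac i{x^2}\big(I_{k,0}\,m_1(1/x)-I_{k,1}\,m_0(1/x)+R_{k,0}\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $g$ be $x$-periodic and let $\Phi(z)=F(z)e(k(z-x))g(z)$.
By (\ref{eqn:functional}), applying $L_x$ to the sequence $k\mapsto F(z)e(kz)g(z)$ gives $\Phi(z)-\Phi(z+x)$.
The integral of this over $\Cont$ is $-2\pi i$ times the sum of the residues of $\Phi$ between $\Cont$ and $\Cont+x$.
For $I_{k,l}$ there are no poles.
For $R_{k,l}$ there is one, at $z=x$.
Hence
\[
    L_xI_{\cdot,l}=0,\qquad L_xR_{\cdot,l}=-ixF(x)=-ix^2 .
\]
Shifting by $1$ instead of $x$ gives $L_{1/x}I_{k,\cdot}=0$.

Now let $x=p/q$ and $\tilde m=m(1/x)$. The quantity
\[
    N_k:=I_{k,l}\,\tilde m_{l+1}-I_{k,l+1}\,\tilde m_l+R_{k,l}
\]
is independent of $l$, by (\ref{eqn:recurrence}) and the identity $R_{k,l-1}-R_{k,l}=I_{k,l}$.
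The integrals do not change under $(k,l)\mapsto(k+q,l-p)$, and $\tilde m$ is $p$-periodic.
Thus $N$ is $q$-periodic.
It follows that $\nu=N+ix^2m(x)$ is a $q$-periodic solution of $L_x\nu=0$, that is, a complex measure on $\frac1q\Z/\Z$ with $\nu\{\theta+x\}=w(\theta)\nu\{\theta\}$.
Since $w(0)=0$, we have $\nu=0$.
\end{proof}

The formula
\[
    (A(x)\,n)_k:=\frac i{x^2}\big(I_{k,0}\,n_1-I_{k,1}\,n_0\big)=\frac i{x^2}\langle n,I_{k,\cdot}\rangle
\]
defines a linear map from $\ker L_{1/x}$ to $\ker L_x$.
As $\overline{I_{k,l}}=I_{-k,-l}$, it preserves the symmetry $n_{-k}=\overline{n_k}$.
Symmetric solutions have $\re n_1=n_0/2$, and we use $(n_0,\im n_1)$ as coordinates on them.
In this way $A(x)$ becomes a real $2\times2$ matrix, analytic in $x$, with second column
\begin{equation}
\label{eqn:column}
    A_{12}(x)=-x^{-2}Z(x),\qquad A_{22}(x)=-x^{-2}\im I_{1,0}.
\end{equation}
Equation (\ref{eqn:formula}) now reads
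\begin{equation}
\label{eqn:affine}
    v(x)=A(x)\,v(1/x)+u(x)\qquad\text{ for rational }x>0.
\end{equation}
Here $u=(\re u'_0,\im u'_1)^{\mathsf T}$ with $u'_k=ix^{-2}(\frac12I_{k,0}+R_{k,0})$, so $u$ is continuous on $(0,\infty)$.

\begin{proposition}
\label{prop:det}
For rational $x>0$, $A(x)$ sends $\sigma^\pm(1/x)$ to a positive multiple of $\sigma^\mp(x)$.
For all $x>0$, we have $\det A(x)=-x^{-3}$.
\end{proposition}

\begin{proof}
Let $x=p/q$, $\sigma^\pm=\sigma^\pm(x)$, and $\tau^\pm=\sigma^\pm(1/x)$.
By (\ref{eqn:product}), the integrand $G$ of $I_{k,l}$ satisfies $G(z+p)=w(qz)G(z)$.
So $G(z)=\Phi(z)-\Phi(z+p)$ with $\Phi(z)=G(z)/(1-w(qz))$.
Choosing the vertex of $\Cont$ away from the poles of $\Phi$, we obtain from the residue theorem
\[
    I_{k,l}=\frac1{\sqrt3\,q}\Bigg(\sum_{qz\equiv1/6}G(z)-\sum_{qz\equiv-1/6}G(z)\Bigg).
\]
The congruences are modulo $1$, and $z>0$ is taken modulo $p$.
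Let $z_0=\frac1{6q}$.
The two sums may be taken over $z_0+jx+j'$ and over $2c-z_0+jx+j'$ respectively, with $0\leq j<q$ and $0\leq j'<p$.
By (\ref{eqn:functional}), they factor:
\[
    I_{k,l}=\frac1{\sqrt3\,q}\Big(F(z_0)\,\sigma^-_k\tau^-_l-F(z_0)^{-1}\sigma^+_k\tau^+_l\Big).
\]
Since $\langle\tau^-,\tau^+\rangle=i\sqrt3\,p$, we get $A(x)\tau^\pm=x^{-1}F(z_0)^{\pm1}\sigma^\mp$.
Therefore,
\[
    \det A(x)=\frac{\langle A(x)\tau^-,A(x)\tau^+\rangle}{\langle\tau^-,\tau^+\rangle}=-\frac{q}{x^2p}=-x^{-3}.
\]
This extends to irrational $x$ by continuity.
\end{proof}

\subsection{Positivity}

The sign of the jumps comes from the next result.

\begin{proposition}
\label{prop:positive}
Let $x>0$. Then $\im\ell'>0$ on the quadrant $\{\re z<c,\ \im z>0\}$, and $Z(x)>0$.
\end{proposition}

\begin{proof}
Write $z=\xi+i\eta$. In the strip $0<\xi<2c$,
\begin{equation}
\label{eqn:derivative}
    \ell'(z)=2\int_0^\infty\left(\frac1{xt^2}-\frac{\cosh(2(z-c)t)}{\sinh t\,\sinh xt}\right)dt .
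\end{equation}
Suppose $0<\xi<c$, and let $b=2(c-\xi)\in(0,1+x)$. Then
\[
    \im\ell'(z)=2\int_0^\infty\frac{\sinh bt}{\sinh t\,\sinh xt}\,\sin(2\eta t)\,dt .
\]
The weight in this integral is strictly decreasing, because
\[
    b\coth bt<(1+x)\coth((1+x)t)<\coth t+x\coth xt .
\]
So the integral is positive for $\eta>0$.
On the line $\xi=c$, (\ref{eqn:derivative}) shows that $\ell'$ is real and positive.
Let $\omega_1=\min\{1,x\}\leq c$ and $\omega_2=\max\{1,x\}$.
By (\ref{eqn:functional}),
\[
    \ell'(z)=\ell'(z+\omega_1)-\frac{2\pi}{\omega_2}\cot\frac{\pi z}{\omega_2}.
\]
On each horizontal line in the upper half-plane, $-\im\cot$ has a positive lower bound.
Thus $\im\ell'>0$ on the whole quadrant, and $\im\ell(\xi+i\eta)\to-\infty$ as $\xi\to-\infty$.

For fixed $\eta>0$, it follows that $\im\ell(\xi+i\eta)$ increases strictly from $-\infty$ to a positive value as $\xi$ runs over $(-\infty,c]$.
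Let $\xi(\eta)$ be its zero, which depends smoothly on $\eta$.
The function $\im\ell(\xi+i\eta)/\eta$ extends smoothly and evenly across $\eta=0$, $0<\xi<c$, with value $\ell'(\xi)$.
By (\ref{eqn:derivative}), $\ell''>0$ on $(0,c)$, $\ell'(0+)=-\infty$, and $\ell'(c)>0$.
So $\xi(\eta)$ extends to a smooth even function on $\R$ with $\xi(0)\in(0,c)$.

By Lemma \ref{lem:gaussian}, the curve $\xi(\eta)+i\eta$ has asymptotic directions $e^{\pm3\pi i/4}$, and $\Cont$ can be deformed to it.
On this curve, $F$ is positive and even in $\eta$. Hence
\[
    Z(x)=\int_\R F(\xi(\eta)+i\eta)\,d\eta>0. \qedhere
\]
\end{proof}

\section{Parabolic levels}

We first study an infinite return time, that is, the limit $x\to0+$.
In \S\ref{ss:rational}, we transport the result to every rational and prove Theorem \ref{thm:A}.
In \S\ref{ss:compactification}, we deduce uniform estimates at irrationals.

\subsection{The limit at zero}

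\begin{proposition}
\label{prop:laplace}
Let $f$ be a smooth function on $\T$. As $x\to0+$ through all rationals, there is a complete asymptotic expansion
\[
    \frac1{J(1/x)}\int f\,dm(x)\sim3^{-1/4}x^{-3/2}e^{V/x}\Big(f\big(\tfrac56\big)+c_1(f)x+c_2(f)x^2+\ldots\Big).
\]
\end{proposition}

\begin{proof}
Let $x=p/q<1$.
For $0\leq n<q$, let $j=\lfloor nx\rfloor$ and $z=(n+1)x-j\in[x,1+x)$.
Computing $F((n+1)x)=F(z+j)$ in two ways with (\ref{eqn:functional}), we get
\begin{equation}
\label{eqn:reciprocity}
    x\,P_n(x)=P_j(1/x)\,F(z).
\end{equation}
Therefore,
\[
    \int f\,dm(x)=\sum_{j=0}^{p-1}P_j(1/x)\cdot\frac1x\sum_{z\in(x\Z-j)\cap[x,1+x)}F(z)f(z).
\]
The weights $P_j(1/x)$ are positive and add up to $J(1/x)$.
So it is enough to expand the inner sum, uniformly in the position of the lattice $x\Z-j$.

In (\ref{eqn:integral}), expand $xt/\sinh xt$ in a Taylor series with remainder.
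This gives an asymptotic expansion of $\ell(z+\frac x2)$ in odd powers of $x$, locally uniformly in the strip $0<\re z<1$.
Its leading term is identified by (\ref{eqn:functional}). Thus $\ell(z)$ has a complete expansion beginning with
\begin{equation}
\label{eqn:semiclassical}
    \ell(z)=\frac{U(z)}x-\frac12\log w(z)+O(x),\qquad U(z):=\int_{1/2}^z\log w .
\end{equation}
On $[0,1]$, $U$ has a unique maximum $U(\frac56)=V$, with $U''(\frac56)=-2\pi\sqrt3$.
Also $U(0)=0$ and $U(\frac16)=-V$.

Next, we bound $F$ near the ends of $[x,1+x)$.
If $x\leq z\leq\frac16$, move $z$ just past $\frac16$ in steps of length $x$.
Since $-\log w$ is positive and decreasing on $(0,\frac16)$, this lowers $\ell$ by at most $V/x$.
Hence $\ell(z)\leq o(1/x)$.
If $\frac{11}{12}\leq z<1+x$ and $x<\frac1{12}$, then $F(z)\leq F(z-x)$.
So outside any neighborhood of $\frac56$, $F$ is exponentially smaller than $e^{V/x}$.

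We may thus replace $Ff$ by $g=\chi Ff$, where $\chi$ is a smooth cutoff around $\frac56$.
By (\ref{eqn:semiclassical}), $\|g^{(k)}\|_{L^1}=O(x^{(1-k)/2}e^{V/x})$ for every $k$.
By Poisson summation, $x\sum g(z)$ differs from $\int g$ by $O(x^{(k+1)/2}e^{V/x})$ for every $k\geq2$, uniformly in the lattice.
Laplace's method gives a complete expansion of $\int g$, with leading term $3^{-1/4}x^{1/2}e^{V/x}f(\frac56)$.
\end{proof}

\begin{lemma}
\label{lem:small}
For $k\in\{0,1\}$, the integrals $I_{k,0}$ and $R_{k,0}$ are bounded on $0<x\leq1$.
In particular, $u(x)$ and the second column of $A(x)$ are $O(x^{-2})$ there.
\end{lemma}

\begin{proof}
We may assume that $x$ is small.
Choose $n\in\Z$ with $\xi:=(n+\frac12)x\in[\frac15,\frac14]$.
By (\ref{eqn:semiclassical}), $F(\xi)\leq1$ and $F(nx)\leq1$.
By Proposition \ref{prop:positive}, $|F(\xi+i\eta)|$ decreases in $|\eta|$.
By Lemma \ref{lem:gaussian}, it is at most $\exp((C-\frac\pi2|\eta|)/x)$ for $|\eta|\geq1$, and we may move $\Cont$ to the line $\re z=\xi$.
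On this line $e(z/x)<0$, so both integrands are bounded by $|F(z)|e^{2\pi|\eta|}$, whose integral is $O(1)$.

For $R_{k,0}$, the poles crossed contribute at most $x\sum_{j=1}^nF(jx)$.
The ratios $w(jx)$ of consecutive terms increase with $j$.
So each term is at most $\max\{F(x),F(nx)\}\leq1$, and this contribution is at most $1$.
\end{proof}

\subsection{Rational points}
\label{ss:rational}

\begin{theorem}
\label{thm:rational}
Let $r\in\Q$, and let $x\to r\pm$ through rationals.
Then $1/J(x)=O(|x-r|^N)$ for every $N$, and $\rho(x)$ has a complete expansion in powers of $x-r$ with constant term $\slope\sigma^\pm(r)$.
If $r\neq0$, then $h(x)$ has a complete expansion too.
\end{theorem}

\begin{proof}
At $0+$, apply Proposition \ref{prop:laplace} to $f=1$ and to $f=\sin2\pi\theta$, and recall that $J(1/x)\geq1$.
The claims about $J$ and $\rho$ are preserved by $r\mapsto r\pm1$, and also by $r\mapsto-r$ with the two sides exchanged.

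Suppose they hold at $1/r$, where $r>0$. By (\ref{eqn:affine}),
\begin{equation}
\label{eqn:projective}
    e^{h(x)}\col1{\rho(x)}=A(x)\col1{\rho(1/x)}+\frac{u(x)}{J(1/x)} .
\end{equation}
As $x\to r\pm$, the right-hand side has a complete expansion.
By Proposition \ref{prop:det}, its constant term is a positive multiple of $(1,\slope\sigma^\pm(r))^{\mathsf T}$.
This gives all three claims at $r$.
We conclude by the Euclidean algorithm and the evenness of $h$.
\end{proof}

Together with Proposition \ref{prop:laplace}, this settles item (1) of Theorem \ref{thm:A}.

\begin{proof}[Proof of items \textnormal{(2)} and \textnormal{(3)} of Theorem \ref{thm:A}]
By (\ref{eqn:column}) and (\ref{eqn:projective}),
\[
    e^{h(r\pm)}=A_{11}(r)-r^{-2}Z(r)\,\slope\sigma^\mp(1/r).
\]
Item (2) follows from Corollary \ref{cor:gap} and Proposition \ref{prop:positive}.

Since $h(1/x)=-h(x)$, we have $\jump(1/r)=\jump(r)$.
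By (\ref{eqn:projective}), both $e^h$ and $e^{-h}$ are locally bounded on $(0,\infty)$.
Hence, on each compact subset of $(0,\infty)$,
\begin{equation}
\label{eqn:jump-size}
    \jump(r)\asymp\frac1{D(1/r)}\asymp\frac1{D(r)} .
\end{equation}

As $J$ is even and $1$-periodic, we have
\begin{equation}
\label{eqn:three-term}
    h(x)=h(x+1)+h\Big(\frac x{x+1}\Big)\qquad\text{ for }x>0 .
\end{equation}
Letting $x\to0+$ gives $h(1+)=-V$, so $\jump(1)=2V$.
The same relation gives $\jump(r)=\jump(r+1)+\jump(\frac r{r+1})$.
Starting from $1$, the maps $r\mapsto r+1$ and $r\mapsto\frac r{r+1}$ produce each positive rational exactly once \cite{CW00}.
After $n-1$ steps, they produce those whose partial quotients, including the integer part, add up to $n$.
The jumps at these rationals therefore add up to $2V$.
For $n\geq2$, the symmetry $r\mapsto1/r$ shows that those in $(0,1)$ contribute $V$.

In particular, the sum of all jumps in $(0,1)$ diverges.
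By item (2), Proposition \ref{prop:laplace}, and Lemma \ref{lem:small}, for $0<r<1$ we have
\[
    \jump(r)\leq e^{-h(r+)}\frac{\sqrt3\,Z(r)}{r^2D(1/r)}\leq\frac{Cr^2}{D(1/r)} .
\]
Since $D$ is $1$-periodic, it follows that $\sum_{y\in\Q\cap[0,1)}1/D(y)=\infty$.
Every interval in $(0,\infty)$ contains the image of $[0,1]$ under some map $y\mapsto[a_0;a_1,\ldots,a_k+y]$.
By repeated use of (\ref{eqn:jump-size}), the jump at the image of $y$ is comparable to $1/D(y)$.
So the variation of $h$ on this interval is infinite.
\end{proof}

\subsection{The parabolic compactification}
\label{ss:compactification}

By Corollary \ref{cor:limit} and (\ref{eqn:projective}), $e^{h(x)}$ and $e^{-h(x)}=e^{h(1/x)}$ have finite limits at every irrational.
We extend $\rho$, $h$, and $\psi$ to the irrationals by taking limits.

Recall from \cite{Lim} that $\theta\mapsto(\varepsilon_n,\abar_n)_{n\geq1}$ embeds $\Theta$ densely in the compact space
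\[
    \overline\Theta=\big(\{-1,+1\}\times\{2,3,\ldots,\infty\}\big)^{\mathbb N}.
\]
For $N>1$, let $\omega(N)$ be the supremum of the oscillation of $\psi$ over those subintervals of $[-1,1]$ that contain no rational with denominator less than $N$.

\begin{proposition}
\label{prop:compact}
The function $\psi$ extends continuously to $\overline\Theta$.
It is bounded on $[-1,1]\setminus\{0\}$, and $\omega(N)\to0$ as $N\to\infty$.
\end{proposition}

\begin{proof}
The function $\psi$ is continuous at irrationals, and it has finite one-sided limits at all rationals, including $0$.
Suppose a sequence in $\Theta$ converges to a point of $\overline\Theta$ whose first infinite entry is $\abar_{n+1}$.
Then it tends to a rational determined by that point, from the side prescribed by $\varepsilon_{n+1}$.
This proves the first claim.

Given $\delta>0$, compactness gives a finite set of rationals, including $0$ and $\pm1$, such that the oscillation of $\psi$ is less than $\delta$ on each complementary interval in $[-1,1]$.
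This proves the other two claims.
\end{proof}

Let us rewrite the cocycle in terms of sector renormalization.
Let $S=\operatorname{diag}(1,-1)$, so that $v(-x)=Sv(x)$.
For $\theta>0$, set $\bA(\theta)=A(\theta)S$ and $\bu(\theta)=u(\theta)$.
For $\theta<0$, set $\bA(\theta)=SA(-\theta)$ and $\bu(\theta)=Su(-\theta)$.
For rational $\theta\neq0$, we then have
\begin{equation}
\label{eqn:sector}
    v(\theta)=\bA(\theta)\,v(-1/\theta)+\bu(\theta).
\end{equation}
Passing to one-sided limits, for all real $\theta\neq0$ we get
\begin{equation}
\label{eqn:homogeneous}
    e^{h(\theta\pm)}\col1{\rho(\theta\pm)}=\bA(\theta)\col1{\rho((-1/\theta)\pm)},\qquad\det\bA(\theta)=|\theta|^{-3}.
\end{equation}

Fix $\alpha=\alpha_0\in\Theta$. The branches of the iterates of $\gauss$ at $\alpha$ are the M\"obius maps
\[
    \theta_0(x)=x,\qquad\theta_{j+1}(x)=\Big(\alpha_{j+1}+\frac1{\alpha_j}\Big)-\frac1{\theta_j(x)},
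\]
where the term in parentheses is an integer.
The convergent $r_n=p_n/q_n$ is the zero of $\theta_n$.
We will use the following estimates from \cite[\S2.3 and \S3.1]{Lim}:
\begin{equation}
\label{eqn:convergents}
    |\alpha_0\cdots\alpha_{n-1}|\asymp\frac1{q_n},\qquad|\alpha-r_n|\asymp\frac1{q_nq_{n+1}},\qquad q_{n+1}>\tfrac32\,q_n .
\end{equation}
Until the end of \S\ref{ss:approximants}, all constants and all terms $o(n)$ are uniform in $\alpha$.

\begin{lemma}
\label{lem:distortion}
Let $K\ni\alpha$ be a real interval on which $0<|\theta_j|\leq\frac23$ for $j<n$, and $|\theta_j-\alpha_j|\leq2^{j-n}$ for $j\leq n$.
Then the oscillations of $h$ on the intervals $\theta_j(K)$, $0\leq j<n$, add up to $o(n)$.
\end{lemma}

\begin{proof}
The oscillations of $1/|\theta_j|$ and $\log|\theta_j|$ on $K$ are at most the length of $\theta_{j+1}(K)$, and these lengths have a bounded sum.
For rational $x$, the denominator of $\theta_{j+1}(x)$ is $|\theta_j(x)|$ times that of $\theta_j(x)$.
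So every rational in $\theta_j(K)$ has denominator at least $(\frac32)^{n-j}$.
The contribution of $\psi$ is thus at most $\sum_{k=1}^n\omega((\frac32)^k)=o(n)$.
\end{proof}

Denote
\[
    \Lambda_n:=\prod_{j=0}^{n-1}e^{h(\alpha_j)},\qquad
    d_j:=|\alpha_j|^{-3}e^{-2h(\alpha_j)}=e^{-2V/|\alpha_j|-2\psi(\alpha_j)} .
\]
Since $\psi$ is bounded, so are the $d_j$, and
\begin{equation}
\label{eqn:Lambda}
    \log\Lambda_n=V(\abar_1+\ldots+\abar_n)+O(\log q_n).
\end{equation}

\begin{proposition}[Uniform contraction]
\label{prop:contraction}
We have
\begin{enumerate}
    \item $\log J(r_n)=\log\Lambda_n+o(n)$;
    \item $\log D(r_n)=2\log\Lambda_n-3\log q_n+o(n)$;
    \item $d_jd_{j+1}\cdots d_{j+n-1}\leq C(\frac23)^n$ for all $j,n\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Between $\alpha$ and $r_n$, the map $\theta_n$ takes values between $\alpha_n$ and $0$.
By downward induction, for $j<n$, $\theta_j$ has the sign of $\alpha_j$ there and $1/|\theta_j|\in[\abar_{j+1},\abar_{j+1}+1]$.
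In particular, each inverse branch contracts by a factor of at least $4$.
So Lemma \ref{lem:distortion} applies to an open interval containing $\alpha$ and $r_n$.
As $\log J(r_n)=\sum_{j<n}h(\theta_j(r_n))$, item (1) follows.

For rational $\theta\neq0$, take the determinant of the two vectors in (\ref{eqn:homogeneous}).
By Theorem \ref{thm:rational} and Corollary \ref{cor:gap},
\[
    D(\theta)=|\theta|^3\,e^{h(\theta-)+h(\theta+)}\,D(-1/\theta).
\]
Multiply this along the orbit of $r_n$ and apply Lemma \ref{lem:distortion}.
We obtain $D(r_n)=e^{o(n)}/(d_0\cdots d_{n-1})$, which is (2).

The denominator of $r_n$ is $\prod_{j<n}|\theta_j(r_n)|^{-1}\geq2^n$.
So $D(r_n)\geq2^n$ by Corollary \ref{cor:gap}, which gives (3) for $j=0$.
For general $j$, replace $\alpha$ by $\alpha_j$.
\end{proof}

\section{Irrational points}

\subsection{Holomorphic approximants}
\label{ss:approximants}

The first lemma controls $\bA$ uniformly up to the parabolic limit.

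\begin{lemma}
\label{lem:complex}
For $\alpha\in\Theta$ and complex $\theta$ with $|\theta-\alpha|\leq\alpha^2/4$, we have
\[
    \|\bA(\theta)\|\leq Ce^{h(\alpha)},\qquad\|\bA(\theta)-\bA(\alpha)\|\leq Ce^{h(\alpha)}\,\frac{|\theta-\alpha|}{\alpha^2}.
\]
\end{lemma}

\begin{proof}
We may assume $\alpha>0$. Let $G(x)=x^{3/2}e^{-V/x}\bA(x)$.
The second column of $G$ is bounded on $(0,1]$ by Lemma \ref{lem:small}.
So is the first, by (\ref{eqn:homogeneous}) and the boundedness of $\rho$ and $\psi$.
On the disk $|x-\alpha|\leq\alpha/4$, we have $\|G\|\leq e^{C/\alpha}$ by (\ref{eqn:crude}).

In each of the two half-disks, the harmonic measure of the semicircle is $O(\alpha)$ at points within $\alpha^2/4$ of the center.
By the two-constants theorem, $G$ is bounded at these points.
There, $|x^{-3/2}e^{V/x}|\asymp e^{h(\alpha)}$, which gives the first estimate.
The second follows from the Schwarz lemma.
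\end{proof}

\begin{proposition}
\label{prop:approximants}
There is a constant $\kappa>0$ with the following property.
For $\alpha\in\Theta$ and $n\geq1$, there are holomorphic functions $f_n$ on the disks $\Disk_n=\{|x-\alpha|<\kappa q_n^{-2}\}$ such that
\[
    |f_{n+1}-f_n|\leq E_n\ \text{ on }\Disk_{n+1},\qquad
    |\rho-f_n|+\frac1J\leq E_n\ \text{ on }\Disk_n\cap\Q,
\]
where
\[
    E_n=\frac{e^{o(n)}}{\Lambda_n}\Bigg(\frac{q_n^3}{\Lambda_n}+\sum_{j=0}^{n-1}\frac{q_{j+1}^3}{\Lambda_j}\Bigg).
\]
\end{proposition}

\begin{proof}
Let $\delta>0$ be a small constant.
By (\ref{eqn:convergents}), we have $\theta_n'(\alpha)\asymp q_n^2$, and the distance from $\alpha$ to the pole $r_{n-1}$ of $\theta_n$ is at least a constant times $q_n^{-2}$.
So for small $\kappa$, we have $|\theta_n-\alpha_n|\leq\delta$ on $\Disk_n$.
The identity $\theta_j-\alpha_j=\theta_j\alpha_j(\theta_{j+1}-\alpha_{j+1})$ then gives, by downward induction,
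\begin{equation}
\label{eqn:shadow}
    |\theta_j-\alpha_j|\leq4\alpha_j^2\,\delta\,2^{j-n}\leq\delta\,2^{j-n}\qquad\text{ on }\Disk_n,\text{ for }j<n .
\end{equation}

For $x\in\Disk_n$ and $j<n$, define
\[
    B_j(x)=e^{-h(\alpha_j)}\,T_j^{-1}\bA(\theta_j(x))\,T_{j+1}
    \quad\text{ where }\quad T_j=\begin{pmatrix}1&0\\\rho(\alpha_j)&1\end{pmatrix}.
\]
By (\ref{eqn:homogeneous}), (\ref{eqn:shadow}), and Lemma \ref{lem:complex},
\[
    B_j(x)=\begin{pmatrix}1&O(1)\\0&d_j\end{pmatrix}+O(\delta\,2^{j-n}).
\]
Set $s_n=0$, and define $s_j$ and $\lambda_j$ for $j=n-1,\ldots,0$ by
\[
    B_j(x)\col1{s_{j+1}}=\lambda_j\col1{s_j}.
\]

\noindent\underline{Claim:} If $C_1$ is large and $\delta$ is small, then $|\lambda_j-1|\leq\frac19$ and $|s_j|\leq C_1\delta(\frac34)^{n-j}$ for all $j<n$.

\smallskip
Indeed, suppose the bound on $s_k$ holds for all $k>j$.
If $\delta$ is small in terms of $C_1$, then for $j\leq k<n$ we have $|\lambda_k-1|\leq\frac19$ and
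\[
    |s_k|\leq\tfrac98\,d_k|s_{k+1}|+C\delta\,2^{k-n},
\]
with $C$ independent of $C_1$.
By Proposition \ref{prop:contraction}(3),
\[
    |s_j|\leq C'\delta\sum_{k=j}^{n-1}\big(\tfrac34\big)^{k-j}2^{k-n}\leq2C'\delta\big(\tfrac34\big)^{n-j}.
\]
The claim follows with $C_1=2C'$.

\smallskip
Set $f_n=\rho(\alpha)+s_0$.
By the claim, $\lambda_j=1+O((\frac34)^{n-j})$, and all products $|\lambda_0\cdots\lambda_{j-1}|$ are comparable to $1$.
Write $\bA^{(j)}=\bA(\theta_0(x))\cdots\bA(\theta_{j-1}(x))$.
For $0\leq j\leq n$, we obtain vectors $y_j$ with
\begin{equation}
\label{eqn:pullback}
    \col1{f_n(x)}=\bA^{(j)}y_j,\qquad\|y_j\|=O(\Lambda_j^{-1}),\qquad|\det\bA^{(j)}|\asymp q_j^3 .
\end{equation}
On $\Disk_{n+1}$, apply this with $j=n$ to both $f_n$ and $f_{n+1}$, and take the determinant of the two vectors.
This gives $f_{n+1}-f_n=O(q_n^3/\Lambda_n^2)$.

For $x\in\Disk_n\cap\Q$, iterating (\ref{eqn:sector}) gives
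\[
    v(x)=\bA^{(n)}v(\theta_n(x))+\sum_{j<n}\bA^{(j)}\bu(\theta_j(x)).
\]
By Lemma \ref{lem:small}, $\bu(\theta_j(x))=O(q_{j+1}^2/q_j^2)$.
Taking the determinant with (\ref{eqn:pullback}) term by term, we get
\[
    J(x)\,|\rho(x)-f_n(x)|\leq C\Bigg(\frac{q_n^3\,J(\theta_n(x))}{\Lambda_n}+\sum_{j<n}\frac{q_{j+1}^3}{\Lambda_j}\Bigg).
\]
Finally, $J(x)=e^{o(n)}\Lambda_nJ(\theta_n(x))$ by Lemma \ref{lem:distortion}, and $J(\theta_n(x))\geq1$.
This bounds both $|\rho-f_n|$ and $1/J$.
\end{proof}

\subsection{Taylor expansions}

In this subsection, $\alpha>0$ is irrational, the numbers $E_n$ and $\Lambda_n$ are those of $\alpha_0$, and constants may depend on $\alpha$ and $\beta$.

\begin{lemma}
\label{lem:sufficient}
If $\beta>0$ is not an integer and $E_n=O(q_{n+1}^{-2\beta})$, then $h$ has order $\beta$ at $\alpha$.
\end{lemma}

\begin{proof}
Let $t_n$ be the radius of $\Disk_n$, so that $t_{n+1}<t_n/2$.
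Let $k=\lfloor\beta\rfloor$, $g_n=f_{n+1}-f_n$, and let $Q_n$ be the Taylor polynomial of degree $k$ of $g_n$ at $\alpha_0$.
We have $g_n=O(t_{n+1}^\beta)$ on $\Disk_{n+1}$.

Take a rational $x$ near $\alpha_0$, let $t=|x-\alpha_0|$, and choose $N$ with $t_{N+1}<2t\leq t_N$.
By Cauchy's estimates,
\begin{gather*}
    \sum_{n<N}|g_n(x)-Q_n(x)|\leq C\sum_{n<N}t_{n+1}^{\beta-k-1}\,t^{k+1}=O(t^\beta),\\
    \sum_{n\geq N}|Q_n(x)|\leq C\sum_{n\geq N}t_{n+1}^{\beta-k}\,t^k=O(t^\beta),
\end{gather*}
and $\sum_nQ_n$ converges to a polynomial.
Moreover, $\rho(x)-f_N(x)$ and $1/J(x)$ are $O(t^\beta)$.
Hence $\rho=f_1+\sum_nQ_n+O(t^\beta)$, so $\rho$ has order $\beta$ at $\alpha_0$.

By periodicity, these estimates for $\rho$ and $1/J$ also hold at $\alpha$.
The lemma now follows from (\ref{eqn:projective}) at $1/x$, which reads
\[
    e^{-h(x)}=A_{11}(1/x)+A_{12}(1/x)\,\rho(x)+O(1/J(x)). \qedhere
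\]
\end{proof}

\begin{lemma}
\label{lem:necessary}
If $h$ has order $\beta>0$ at $\alpha$, then
\[
    2\log\Lambda_n-3\log q_n\geq\beta\log(q_nq_{n+1})-o(n).
\]
\end{lemma}

\begin{proof}
Polynomials have no jumps, so $\jump(r)=O(|r-\alpha|^\beta)$ for rational $r$ near $\alpha$.
Take $r=r_n+\alpha-\alpha_0$, and apply (\ref{eqn:jump-size}), (\ref{eqn:convergents}), and Proposition \ref{prop:contraction}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Note that $n=O(\log q_n)$.
By (\ref{eqn:Lambda}), condition (\ref{eqn:criterion}) is equivalent to $\log\Lambda_n/\log q_{n+1}\to\infty$.
By Lemma \ref{lem:necessary}, this is necessary for smoothness.
If it holds, then the $\Lambda_j$ are bounded below and $E_n\leq e^{o(n)}q_n^3/\Lambda_n$.
This decays faster than every power of $q_{n+1}$, so Lemma \ref{lem:sufficient} gives (1).

In (2), we have $\gamma=\liminf\log\Lambda_n/\log q_n$ by Proposition \ref{prop:contraction}(1).
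Lemma \ref{lem:necessary} excludes every $\beta>\gamma-\frac32$.
If $0<\gamma'<\gamma$, then $\Lambda_j\geq q_j^{\gamma'}$ for large $j$.
Since $q_{j+1}=q_j^{1+o(1)}$, we get
\[
    E_n\leq q_{n+1}^{-\min\{2\gamma'-3,\,\gamma'\}+o(1)},
\]
and Lemma \ref{lem:sufficient} completes the proof of (2).

Let $a_j$ be the regular partial quotients of $|\alpha_0|$.
By the conversion in \cite[\S3.3]{Lim}, $\abar_1+\ldots+\abar_n\geq a_1+\ldots+a_n$, and $q_n$ is a regular denominator of index at most $2n$.
For almost every $\alpha$, we have $(a_1+\ldots+a_n)/n\to\infty$, while the regular denominators grow at most exponentially \cite{Khi}.
So (\ref{eqn:criterion}) holds almost everywhere.

Lastly, the irrationals in
\[
    \bigcap_{N\geq1}\ \bigcup_{r\in\Q_{>0}}\Big\{\alpha>0\::\:|\alpha-r|<\tfrac1N\min\{1,\jump(r)\}\Big\}
\]
form a dense $G_\delta$ subset of $(0,\infty)$, because all jumps are positive.
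At these points, $h$ does not have order $1$.
\end{proof}

\subsection{A trace formula}

\begin{theorem}
\label{thm:trace}
Let $a\geq1$ be an integer and let $x=[0;a,a,a,\ldots]$. Then $e^{h(x)}$ is the positive root of
\[
    X^2-\tau X-x^{-3}=0,\qquad\text{ where }\quad
    \tau=\frac1{x(1+x)}\sum_{j=1}^aF_x\Big(x+\frac{jx}{1+x}\Big).
\]
\end{theorem}

The terms of $\tau$ are values of the double sine function at real quadratic arguments, of the kind introduced by Shintani \cite{Shi77}; see also \cite{RW}.

\begin{proof}
Since $1/x=a+x$, we have $L_{1/x}=L_x$ and $\rho(1/x)=\rho(x)$.
By (\ref{eqn:projective}), $e^{h(x)}$ is an eigenvalue of $A(x)$.
The determinant is $-x^{-3}$, so it remains to compute the trace.
In the coordinates $(n_0,n_1)$ on $\ker L_x$,
\[
    \operatorname{tr}A(x)=\frac i{x^2}(I_{1,0}-I_{0,1})=\frac1{x^2}\int_{\Cont}F(z)\big(e(z)-e(z/x)\big)\,dz .
\]
Consider the function
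\[
    \Phi(z)=\frac{F(z)}{e(x-z-z/x)-1}.
\]
By (\ref{eqn:functional}) and the fact that $1/x-x\in\Z$,
\[
    \Phi(z+x)-\Phi(z+1)=F(z)\,\frac{w(z)-w(z/x)}{e(-z-z/x)-1}=F(z)\big(e(z)-e(z/x)\big).
\]
Place the vertex of $\Cont$ in $(0,\frac x{1+x})$.
The poles of $\Phi$ between $\Cont+x$ and $\Cont+1$ are $z_j=x+\frac{jx}{1+x}$ for $1\leq j\leq a$; note that $z_a=1$.
The residue at $z_j$ is $-\frac{x}{2\pi i(1+x)}F(z_j)$.
The integral is $-2\pi i$ times the sum of these residues, so $\operatorname{tr}A(x)=\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Take $a=1$, so that $x=1/\varphi$.
Since $F(1)=1/x$, we have $\tau=\varphi$.
The positive root of $X^2-\varphi X-\varphi^3$ is $\lambda$, so $h(x)=\log\lambda$.
The Fibonacci asymptotics follow from $\log J(\mathsf F_{n-1}/\mathsf F_n)=\sum_{k=2}^nh(\mathsf F_{k-1}/\mathsf F_k)$.

For $\alpha=x$, we have $\alpha_j=-x^2$ for all $j$, and $q_n\asymp\varphi^{2n}$.
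By continuity, (\ref{eqn:three-term}) holds at $x$, where it gives $h(x^2)=2h(x)$.
So $\Lambda_n=\lambda^{2n}$ and
\[
    \gamma=\frac{\log\lambda}{\log\varphi}=2.297\ldots<3 .
\]
By Theorem \ref{thm:B}(2), the supremum of the orders of $h$ at $x$ is $\gamma-\frac32$.
\end{proof}

Lastly, we remark that the case $a=2$ is also explicit.
Here $z_1=c$ and $z_2=1$, so $\tau=x^{-2}$ and
\[
    e^{h(\sqrt2-1)}=\frac{3+2\sqrt2}2\left(1+\sqrt{4\sqrt2-3}\right)=7.664\ldots
\]

\end{document}
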